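\documentclass[oneside]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\cplbc}{\mathrm{Cpl}_{\mathrm{bc}}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rt}{\mathsf s}
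\newcommand{\eps}{\varepsilon}

\title[A near-optimal coupling of SDEs]{A dimension-free near-optimal coupling of the laws of SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one coupling of all stochastic differential equations on $\R^d$ with $L$-Lipschitz coefficients that attains the adapted Wasserstein distance between every pair, up to a factor depending only on $L$. The coefficients may be degenerate and path-dependent. All equations are driven by the same Wiener process, after an explicit change of the square root of the diffusion matrix. In dimension one this is the synchronous coupling. For the quadratic cost, the factor tends to $\sqrt2$ as $L\to0$ and grows exponentially in $L$, and we show that both features are unavoidable. The uncorrected synchronous coupling, in contrast, loses a power of the distance already in the plane.
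\end{abstract}

\maketitle

\section{Introduction}

The adapted Wasserstein distance compares stochastic processes together with the information that they generate, which makes it well suited to stability questions in stopping and control. Its drawback is that it is defined by an optimisation problem that can rarely be solved. For scalar stochastic differential equations (SDEs) this difficulty disappears. Bion-Nadal and Talay \cite{BT} and Backhoff-Veraguas, K\"allblad and Robinson \cite{BKR} showed that it is optimal to drive both equations by the same Wiener process. This \emph{synchronous coupling} is explicit. It is also \emph{simultaneous}: each law is realised once, without reference to the law with which it will be compared.

Examples in \cite[Section 5]{BKR} show that optimality is lost for multidimensional and for path-dependent equations. In this paper we determine what takes its place. Our results are the following:
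\begin{itemize}
\item[(i)] an explicit simultaneous coupling of all Lipschitz SDEs, the \emph{forecast coupling}, which is optimal up to a factor independent of the dimension, both for integral costs and for the uniform norm;
\item[(ii)] lower bounds showing that, for the quadratic cost, this factor has the best possible limit for small Lipschitz constants and must grow exponentially for large ones;
\item[(iii)] the sharp exponent $2/3$ in the comparison between the cost of the synchronous coupling and the adapted Wasserstein distance in dimension $d\ge2$;
\item[(iv)] an example of scalar SDEs for which the synchronous coupling is not optimal for the uniform norm.
\end{itemize}

The scalar theory has been extended to irregular coefficients by Hitz and Robinson \cite{HR} and to fractional noise by Jiang and Lim \cite{JL1,JL2}. In higher dimensions, \cite{BT} characterises the distance through a fully nonlinear Hamilton--Jacobi--Bellman equation in $2d$ space variables, and Cont and Lim \cite{CL} describe all bicausal couplings. Closed formulae are known for Gaussian processes \cite{ABGHP,GW,JL1}. We know of no earlier explicit coupling of general multidimensional SDEs whose cost is within a constant factor of the optimum, even when the dimension is fixed.

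\subsection*{Adapted Wasserstein distance}

Let $\Omega=C([0,1],\R^d)$. We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix, and $\omega^*_t=\sup_{s\le t}|\omega_s|$. Let $(\omega,\bar\omega)$ be the canonical process on $\Omega\times\Omega$. A coupling of two laws $\mu,\nu$ on $\Omega$ is \emph{bicausal} if, for each $t$, the paths $\omega$ and $\bar\omega|_{[0,t]}$ are conditionally independent given $\omega|_{[0,t]}$, and the same holds with $\omega$ and $\bar\omega$ exchanged. With $\cplbc(\mu,\nu)$ the set of these couplings, put
\[
\AW_p^p(\mu,\nu)=\inf_{\pi\in\cplbc(\mu,\nu)}\E^\pi\!\int_0^1|\omega_t-\bar\omega_t|^p\D t,
\qquad
\AW_{p,\infty}^p(\mu,\nu)=\inf_{\pi\in\cplbc(\mu,\nu)}\E^\pi\sup_{t\le1}|\omega_t-\bar\omega_t|^p .
\]
We consider equations
\begin{equation}\label{eq:sde}
\D X_t=b(t,X)\D t+\sigma(t,X)\D W_t,\qquad X_0=x_0\in\R^d,
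\end{equation}
driven by a $d$-dimensional Wiener process, under the following condition, where $L>0$.

\begin{assumption}\label{ass}
The coefficients $b\colon[0,1]\times\Omega\to\R^d$ and $\sigma\colon[0,1]\times\Omega\to\R^{d\times d}$ are progressively measurable, and $b(\cdot,0)$, $\sigma(\cdot,0)$ are bounded. For some probability measure $\eta$ on $[0,1]$, writing $[z]_t=\int_{[0,t]}|z_{t-r}|\,\eta(\D r)$, we have
\[
|b(t,\omega)-b(t,\bar\omega)|\le L\,[\omega-\bar\omega]_t,
\qquad
|\sigma(t,\omega)-\sigma(t,\bar\omega)|\le\sqrt L\,[\omega-\bar\omega]_t .
\]
\end{assumption}

For $\eta=\delta_0$ this is It\^o's Lipschitz condition. Other choices of $\eta$ allow delays and integrals of the past. No ellipticity is required. The normalisation is such that an equation on $[0,T]$ with constant $L$ rescales to one on $[0,1]$ with constant $LT$. We denote by $\Pc^L_d$ the set of laws of solutions of all such equations, with arbitrary $x_0$ and $\eta$.

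\subsection*{Near-optimality of the forecast coupling}

The law of \eqref{eq:sde} depends on $\sigma$ only through $\sigma\sigma^\top$. Our main result says that one choice of square root serves for all comparisons at once.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge1$, $L>0$, and let $B$ be a $d$-dimensional Wiener process. To each equation satisfying Assumption~\ref{ass}, with law $\mu$, one can associate a coefficient $\sigma^\sharp$ with $\sigma^\sharp(\sigma^\sharp)^\top=\sigma\sigma^\top$ such that
\begin{equation}\label{eq:sharp}
\D X_t=b(t,X)\D t+\sigma^\sharp(t,X)\D B_t,\qquad X_0=x_0,
\end{equation}
has a unique strong solution $X^\mu$. For all $\mu,\nu\in\Pc_d^L$, the law of $(X^\mu,X^\nu)$ belongs to $\cplbc(\mu,\nu)$, and
\[
\AW_2(\mu,\nu)\le\Big(\E\int_0^1|X^\mu_t-X^\nu_t|^2\D t\Big)^{1/2}\le\sqrt2\,e^{C(L+L^{1/3})}\,\AW_2(\mu,\nu).
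\]
\end{theorem}

Theorem~\ref{thm:general} gives the corresponding statement for $\AW_p$, $p\ge2$, and for $\AW_{p,\infty}$, $p>1$. We do not treat the remaining values of $p$.

The construction is easiest to describe for Markovian coefficients. Let $\Phi(t,x)$ be the conditional expectation, given $X_t=x$, of an exponentially weighted average of the future path. If $\Phi$ is smooth, then
\begin{equation}\label{eq:recipe}
\sigma^\sharp=\sigma O,\quad\text{where $O$ is orthogonal and $\nabla\Phi\,\sigma O$ is symmetric positive semidefinite.}
\end{equation}
Thus we synchronise the noises that drive the \emph{forecasts} $\Phi(t,X_t)$. The function $\Phi$ solves a linear backward equation that involves one SDE only. For $d=1$ and $\sigma\ge0$ we have $\sigma^\sharp=\sigma$, so the forecast coupling extends the synchronous coupling.

Several ingredients have precedents. The map $\Phi$ is a transformation of the type introduced by Zvonkin \cite{Zv}. Martingale projections appear in adapted transport in \cite{BWZZ,GW,JL1}. Eldan, Mikulincer and Zhai \cite{EMZ} bound Wasserstein distances from above using martingales with positive definite integrands, and Cruzeiro, Malliavin and Thalmaier \cite{CMT} rotate the driving noise to improve a numerical scheme. The main difficulty here is that $\sigma^\sharp$ need not be Lipschitz. We overcome it with an estimate that compares two solutions of one equation whose noises are correlated in an arbitrary way (Lemma~\ref{lem:key}).

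\subsection*{Hilbertian geometry and sharpness}

Let $D_d(L)$ be the infimum of all $D$ for which there is a map $\Psi$ from $\Pc^L_d$ to a Hilbert space $\Hc$ with
\begin{equation}\label{eq:embedding}
\AW_2(\mu,\nu)\le\|\Psi(\mu)-\Psi(\nu)\|_\Hc\le D\,\AW_2(\mu,\nu),\qquad\mu,\nu\in\Pc^L_d .
\end{equation}
Theorem~\ref{thm:main} gives $D_d(L)\le\sqrt2\,e^{C(L+L^{1/3})}$ for every $d$. By comparison, the classical $2$-Wasserstein space over $\R^3$ has no bi-Lipschitz embedding into Hilbert space \cite{ANN}. Every simultaneous coupling defines a map into a Hilbert space, so the next result limits what any such coupling can achieve.

\begin{theorem}\label{thm:lower}
We have $D_d(L)\ge\sqrt2$ for all $d\ge2$ and $L>0$, and $\sup_dD_d(L)\ge e^{L/7}$ for all sufficiently large $L$.
\end{theorem}

In particular, an exactly optimal simultaneous coupling cannot exist in dimension $d\ge2$. We do not identify the exact optimiser for a given pair. In high dimension there is an obstruction to this too, since approximating the optimal value within a factor close to one is NP-hard (Corollary~\ref{cor:hard}).

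\subsection*{The synchronous coupling in higher dimensions}

Given two equations, let $\SW_2(\mu,\nu)$ be the $L^2(\P\otimes\D t)$ distance between their solutions when both are driven by the same Wiener process, with their original coefficients. By \cite[Theorem 1.5 and Section 4]{BKR}, $\SW_2$ and $\AW_2$ induce the same topology on bounded Lipschitz classes. They are not comparable as metrics, so the correction \eqref{eq:recipe} is needed.

\begin{theorem}\label{thm:sync}
Let $d\ge2$, $L>0$ and $\Lambda\ge2\sqrt d$. Consider time-homogeneous Markovian equations that satisfy Assumption~\ref{ass} with $\eta=\delta_0$, start at $0$, and have $|b(0)|+|\sigma(0)|\le\Lambda$.
\begin{itemize}
\item[(i)] If both diffusion coefficients are symmetric positive semidefinite, then
\[
\SW_2(\mu,\nu)\le C(d,L,\Lambda)\,\AW_2(\mu,\nu)^{2/3}.
\]
\item[(ii)] Let $\Sigma$ be a Lipschitz map on the positive definite matrices near the identity with $\Sigma(a)\Sigma(a)^\top=a$, such as the symmetric or the Cholesky square root. Use $\sigma=\Sigma(a)$ for an equation with diffusion matrix $a$, and let $\mu$ be Wiener measure. Then there are $c>0$ and uniformly elliptic equations in the above class, with laws $\nu_n\neq\mu$, such that $\AW_2(\mu,\nu_n)\to0$ and
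\[
\SW_2(\mu,\nu_n)\ge c\,\AW_2(\mu,\nu_n)^{2/3}.
\]
\end{itemize}
\end{theorem}

\subsection*{Structure of the article}

Section~\ref{sec:prelim} recalls the description of bicausal couplings and introduces the forecast martingale. In Section~\ref{sec:main} we construct the coupling and prove Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. In Section~\ref{sec:sync} we prove Theorem~\ref{thm:sync} and give the example for the uniform norm.

\section{Preliminary results on bicausal couplings and forecasts}\label{sec:prelim}

All equations satisfy Assumption~\ref{ass}, and all filtrations $(\G_t)$ satisfy the usual conditions. A \emph{solution} is a pair $(Y,W)$ satisfying \eqref{eq:sde}, where $Y$ is adapted and $W$ is a $\G$-Wiener process. By It\^o's theory, $Y$ is an adapted functional of $W$, and $Y_1^*$ has moments of all orders. Moreover, $Y$ is a function of $Y|_{[0,t]}$ and the increments of $W$ after time $t$. Hence, for integrable $f(Y)$,
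\begin{equation}\label{eq:flow}
\E[f(Y)\mid\G_t]=\E[f(Y)\mid\F^Y_t],
\end{equation}
where $\F^Y$ is the completed natural filtration of $Y$. For a continuous $\R^d$-valued martingale $M$ we write $\langle M\rangle=\sum_i\langle M^i\rangle$.

\subsection{Bicausal couplings between SDEs}

The following result is proved in \cite[Proposition 2.2]{BKR} for $d=1$ and in \cite[Section 3.2]{CL} in general. The latter uses right-continuous filtrations, which makes no difference here, since \eqref{eq:flow} shows that $\F^Y$ is right-continuous.

\begin{proposition}\label{prop:bicausal}
A coupling of the laws of two equations is bicausal if and only if it equals $\Law(X,Y)$ for solutions $(X,W)$ and $(Y,W')$ of these equations on a common filtered probability space.
\end{proposition}

For a real matrix $U$ with $d$ rows, put $\rt(U)=(UU^\top)^{1/2}$. The inequality of Araki and Yamagami \cite{AY} states that, for matrices of equal size,
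\begin{equation}\label{eq:AY}
|\rt(U)-\rt(V)|\le\sqrt2\,|U-V|.
\end{equation}

\begin{lemma}\label{lem:AY}
Let $M=\int U\D W$ and $M'=\int V\D W'$, where $W,W'$ are Wiener processes in the same filtration. Then $|\rt(U_t)-\rt(V_t)|^2\D t\le2\D\langle M-M'\rangle_t$.
\end{lemma}

\begin{proof}
The $2d\times2d$ covariation matrix of $(M,M')$ has a density with respect to $\D t$. Let $Q_1,Q_2$ be the upper and lower $d\times2d$ blocks of the positive square root of this density. Then $Q_1Q_1^\top=UU^\top$, $Q_2Q_2^\top=VV^\top$ and $|Q_1-Q_2|^2\D t=\D\langle M-M'\rangle$. Now apply \eqref{eq:AY} to $Q_1,Q_2$.
\end{proof}

\subsection{Weighted norms}

Fix $\lambda>0$, and put $\rho(t)=\lambda e^{-\lambda t}$ and $\delta=\sqrt{L/\lambda}$. We treat the integral cost and the supremum cost in parallel. In each case we define a measure $m$ on $[0,1]$ and a norm on processes:
\begin{align*}
&\text{(I)}&& p\in[2,\infty),&& m=\rho\D t,&& \|Z\|^p=\E\int|Z_t|^p\,m(\D t);\\
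&\text{(S)}&& p\in(1,\infty),&& m=\rho\D t+e^{-\lambda}\delta_{\{1\}},&& \|Z\|^p=\E\int(Z^*_t)^p\,m(\D t).
\end{align*}
Here $\delta_{\{1\}}$ is the unit mass at $1$. Let $\|Z\|_0^p$ be the unweighted cost, that is, $\E\int_0^1|Z_t|^p\D t$ in case (I) and $\E[(Z^*_1)^p]$ in case (S). With $c_\lambda=\lambda$ and $c_\lambda=1$ respectively,
\begin{equation}\label{eq:equiv}
c_\lambda e^{-\lambda}\|Z\|_0^p\le\|Z\|^p\le c_\lambda\|Z\|_0^p .
\end{equation}
We call case (I) with $p=2$ the \emph{quadratic case}. Until the end of Section~\ref{sec:main}, the letter $C$ denotes constants that depend only on $p$, and $p'$ is the conjugate exponent.

Put $w(t)=m([t,1])$, so that $w'=-\rho$ and $w\le\rho/\lambda$. In case (I) we have $w(1)=0$, and processes need only be defined on $[0,1)$. Let $Hf(t)=w(t)^{-1}\int_{[t,1]}f\D m$. After the substitution $x=w(t)$, Hardy's inequality and its dual read
\begin{equation}\label{eq:hardy}
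\|Hf\|_{L^p(m)}\le p'\|f\|_{L^p(m)},\qquad
\Big\|\int_0^\cdot\frac{\rho}{w}f\D s\Big\|_{L^q(m)}\le q\|f\|_{L^q(m)}\quad(q\ge1).
\end{equation}
In particular,
\begin{equation}\label{eq:hardy2}
\Big\|\int_0^\cdot|f|\D s\Big\|_{L^q(m)}\le\frac q\lambda\|f\|_{L^q(m)}.
\end{equation}
The constants in the Burkholder--Davis--Gundy inequalities do not depend on the dimension \cite{KS}. Together with Doob's inequality, they give
\begin{equation}\label{eq:bdg}
C^{-1}\big\|\langle M\rangle^{1/2}\big\|\le\|M\|\le C\big\|\langle M\rangle^{1/2}\big\|
\end{equation}
for continuous martingales with $M_0=0$.

\begin{lemma}\label{lem:small}
For continuous adapted processes $Y,Y'$ and any Wiener process $W$,
\[
\Big\|\int_0^\cdot\big(b(s,Y)-b(s,Y')\big)\D s\Big\|\le C\delta^2\|Y-Y'\|,\qquad
\Big\|\int_0^\cdot\big(\sigma(s,Y)-\sigma(s,Y')\big)\D W_s\Big\|\le C\delta\|Y-Y'\|.
\]
\end{lemma}

\begin{proof}
Let $Z=Y-Y'$. Put $g_t=[Z]_t$ in case (I) and $g_t=Z_t^*\ge[Z]_t$ in case (S). Then $\|g\|\le\|Z\|$; in case (I) this follows from Minkowski's inequality, because $\rho$ is decreasing. The first estimate now follows from \eqref{eq:hardy2} with $q=p$. For the second, by \eqref{eq:bdg}, it suffices to show that
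\[
\Big\|\Big(\int_0^\cdot g_s^2\D s\Big)^{1/2}\Big\|_{L^p(m)}\le\sqrt{p/\lambda}\,\|g\|_{L^p(m)}.
\]
In case (I) this follows from \eqref{eq:hardy2} with $q=p/2$. In case (S) we use $\int_0^tg_s^2\D s\le g_t\int_0^tg_s\D s$, the Cauchy--Schwarz inequality, and \eqref{eq:hardy2} with $q=p$.
\end{proof}

\subsection{The forecast martingale}

Let $Z$ be a continuous adapted process with $\|Z\|<\infty$. Let $N_t=\E[\int Z\D m\mid\G_t]$, and define the \emph{forecast} and the \emph{forecast martingale} of $Z$ by
\[
\hat Z_t=\E[HZ(t)\mid\G_t]=\frac1{w(t)}\Big(N_t-\int_0^t\rho(s)Z_s\D s\Big),
\qquad
(\Pi Z)_t=\int_0^t\frac{\D N_s}{w(s)}.
\]
Integration by parts gives
\begin{equation}\label{eq:Pi}
\Pi Z=\hat Z-\hat Z_0-\int_0^\cdot\frac\rho w(\hat Z-Z)\D s .
\end{equation}

\begin{lemma}\label{lem:Pi}
The map $\Pi$ is linear, $\Pi M=M-M_0$ for martingales $M$, and $\|\Pi Z\|\le C\|Z\|$. In the quadratic case, $Z-\Pi Z$ is orthogonal to every martingale $M$ with $M_0=0$ and $\|M\|<\infty$.
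\end{lemma}

\begin{proof}
For a martingale we have $\hat M=M$, so $\Pi M=M-M_0$ by \eqref{eq:Pi}.

In case (I), Jensen's inequality and \eqref{eq:hardy} give $\|\hat Z\|\le p'\|Z\|$. In case (S), the function $HZ^*$ is increasing, so $|\hat Z_s|\le\E[HZ^*(t)\mid\G_s]$ for $s\le t$. Doob's inequality and \eqref{eq:hardy} then give $\|\hat Z\|\le(p')^2\|Z\|$. In both cases the constant process $\hat Z_0$ has norm at most $\|Z\|$ by Jensen's inequality, and the integral in \eqref{eq:Pi} has norm at most $p\|\hat Z-Z\|$ by \eqref{eq:hardy}. Thus $\Pi$ is bounded.

In the quadratic case, the inner product of two martingales starting at zero is $\E\int w\D[M,M']$. We may therefore assume, by density, that $M$ is constant after some time $u<1$. Then
\[
\E\int Z\cdot M\D m=\E[N_u\cdot M_u]=\E\int w\D[\Pi Z,M]=\E\int\Pi Z\cdot M\D m.\qedhere
\]
\end{proof}

\section{The forecast coupling: Construction and near-optimality}\label{sec:main}

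Throughout this section we assume that $\delta\le\delta_0$, where $\delta_0\in(0,1]$ is a sufficiently small constant depending only on $p$.

\subsection{Construction of the coupling}

The noise can influence the future drift only by moving the present state. The next lemma makes this quantitative, without any differentiability or ellipticity.

\begin{lemma}\label{lem:K}
For each equation there is a progressively measurable $K\colon[0,1]\times\Omega\to\R^{d\times d}$ with operator norm $|K|_{\mathrm{op}}\le C\delta^2\le1/2$ and the following property. For every solution $(Y,W)$, the process $A=\int_0^\cdot b(s,Y)\D s$ satisfies
\[
\Pi A=\int_0^\cdot K(s,Y)\sigma(s,Y)\D W_s .
\]
\end{lemma}

\begin{proof}
Since $Y$ is a functional of $W$, we may take $\G$ to be the augmented filtration of $W$. Write $\sigma_s=\sigma(s,Y)$ and $F=\int A\D m$. By martingale representation, $F=\E F+\int_0^1w\zeta\D W$ for a predictable matrix process $\zeta$, and then $\Pi A=\int\zeta\D W$. We claim that, with $k=C\delta^2$,
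\begin{equation}\label{eq:subord}
|\zeta_s\xi|\le k|\sigma_s\xi|\quad\text{for all }\xi\in\R^d,\qquad\P\otimes\D s\text{-a.e.}
\end{equation}

Fix $0\le t<u<1$, $G\in\G_t$ and $\xi\in\R^d$, and put $\theta_s=\one_G\one_{(t,u]}(s)\xi$. For $\eps\ge0$, let $Y^\eps$ solve \eqref{eq:sde} with $W$ replaced by $W+\eps\int_0^\cdot\theta\D s$, and define $A^\eps$ and $F^\eps$ accordingly. The Cameron--Martin formula, applied conditionally on $\G_t$, gives
\begin{equation}\label{eq:CM}
\lim_{\eps\downarrow0}\frac{\E[F^\eps-F]}\eps=\E\Big[F\int_0^1\theta\cdot\D W\Big]=\E\Big[\one_G\int_t^uw(s)\zeta_s\xi\D s\Big].
\end{equation}
On the other hand, with $J^\eps=\int_0^\cdot\sigma(s,Y^\eps)\theta_s\D s$,
\[
Y^\eps-Y=\eps J^\eps+(A^\eps-A)+\int_0^\cdot\big(\sigma(s,Y^\eps)-\sigma(s,Y)\big)\D W_s .
\]
For small $\delta_0$, Lemma~\ref{lem:small} yields $\|Y^\eps-Y\|\le2\eps\|J^\eps\|$, and then $\|A^\eps-A\|\le k\eps\|J^\eps\|$. The usual stability estimate for Lipschitz equations shows that $\|J^\eps-J^0\|\to0$, and H\"older's inequality gives
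\[
\|J^0\|^p\le w(t)(u-t)^{p-1}\,\E\Big[\one_G\int_t^u|\sigma_s\xi|^p\D s\Big].
\]
The process $A^\eps-A$ vanishes outside $G\times(t,1]$, so $|\E[F^\eps-F]|\le(w(t)\P(G))^{1/p'}\|A^\eps-A\|$. We combine these bounds with \eqref{eq:CM} and Young's inequality. For every unit vector $e$ and every $r>0$,
\begin{align*}
\E\Big[\one_G\int_t^uw(s)\,e\cdot\zeta_s\xi\D s\Big]
&\le k\,w(t)\big((u-t)\P(G)\big)^{1/p'}\,\E\Big[\one_G\int_t^u|\sigma_s\xi|^p\D s\Big]^{1/p}\\
&\le k\,\E\Big[\one_G\int_t^uw(t)\Big(\frac r{p'}+\frac{|\sigma_s\xi|^p}{p\,r^{p-1}}\Big)\D s\Big].
\end{align*}
By summing over finer and finer partitions of $(t,u]$, we may replace $w(t)$ by $w(s)$ in the last integral. The sets $G\times(t,u]$ form a semiring that generates the predictable $\sigma$-field on the time interval $(0,1)$. Hence
\[
e\cdot\zeta_s\xi\le k\Big(\frac r{p'}+\frac{|\sigma_s\xi|^p}{p\,r^{p-1}}\Big)\qquad\P\otimes\D s\text{-a.e.}
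\]
The infimum of the right-hand side over $r$ is $k|\sigma_s\xi|$. Letting $e,\xi,r$ range over countable dense sets, we obtain \eqref{eq:subord}.

Put $K_s=\zeta_s\sigma_s^+=\zeta_s\sigma_s^\top(\sigma_s\sigma_s^\top)^+$, where $+$ denotes the Moore--Penrose inverse. By \eqref{eq:subord}, $\zeta_s$ vanishes on the kernel of $\sigma_s$, so $K_s\sigma_s=\zeta_s$. Also $|K_s\xi|\le k|\sigma_s\sigma_s^+\xi|\le k|\xi|$. Finally, $\Pi A$ is $\F^Y$-adapted by \eqref{eq:flow}, and hence so is its covariation $\int_0^\cdot\zeta_s\sigma_s^\top\D s$ with $Y$. Thus $K_s$ agrees almost everywhere with a progressively measurable functional of $Y$. We set this functional to zero wherever its operator norm exceeds $k$.
\end{proof}

\begin{definition}[forecast square root]\label{def:sharp}
With $K$ as in Lemma~\ref{lem:K}, put
\[
U=(I+K)\sigma,\qquad\Gamma=\rt(U),\qquad\sigma^\sharp=(I+K)^{-1}\Gamma .
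\]
\end{definition}

A Borel choice of polar decomposition gives a progressively measurable $O$, with values in the orthogonal matrices, such that $UO=\Gamma$. Then $\sigma^\sharp=\sigma O$. By L\'evy's characterisation, the relation $\D W=O(t,Y)\D B$ is a one-to-one correspondence between solutions $(Y,W)$ of \eqref{eq:sde} and solutions $(Y,B)$ of \eqref{eq:sharp}. In particular, \eqref{eq:sharp} has a weak solution, and all its solutions have the law of \eqref{eq:sde}. By Lemmas~\ref{lem:Pi} and~\ref{lem:K}, corresponding solutions satisfy
\begin{equation}\label{eq:PiY}
\Pi Y=\int_0^\cdot U(s,Y)\D W_s=\int_0^\cdot\Gamma(s,Y)\D B_s .
\end{equation}

\begin{remark}
For Markovian coefficients, $\hat Y_t=\Phi(t,Y_t)$ with
\[
\Phi(t,x)=\frac1{w(t)}\int_{[t,1]}\E[Y_s\mid Y_t=x]\,m(\D s).
\]
If $\Phi$ is of class $C^{1,2}$, then It\^o's formula and \eqref{eq:Pi} give $U=\nabla\Phi\,\sigma$ along the solution. This is the description \eqref{eq:recipe}.
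\end{remark}

\subsection{Exchanging the noise of the forecast}

Let $(Y,W)$ be a solution of \eqref{eq:sde}, and now let $B$ be \emph{any} $d$-dimensional Wiener process in the same filtration. Define
\[
T_BY=Y-\Pi Y+\int_0^\cdot\Gamma(s,Y)\D B_s,
\]
where $\Gamma$ belongs to the equation solved by $Y$. By \eqref{eq:PiY},
\begin{equation}\label{eq:fixed}
T_BY=Y\quad\text{whenever $(Y,B)$ solves \eqref{eq:sharp}.}
\end{equation}
We show that $T_B$ is Lipschitz across different equations, and a strict contraction on the solutions of a single equation.

\begin{lemma}\label{lem:lip}
Let $(X,W)$ and $(Y,W')$ be solutions of two possibly different equations, in the same filtration as $B$. Then $\|T_BX-T_BY\|\le C_1\|X-Y\|$, where $C_1$ depends only on $p$. In the quadratic case one can take $C_1=\sqrt2$.
\end{lemma}

\begin{proof}
Let $Z=X-Y$, and let $\Gamma,\bar\Gamma$ belong to the two equations. Then $T_BX-T_BY=(Z-\Pi Z)+M$, where $M=\int_0^\cdot(\Gamma(s,X)-\bar\Gamma(s,Y))\D B_s$. The first equality in \eqref{eq:PiY} and Lemma~\ref{lem:AY} give $\langle M\rangle\le2\langle\Pi Z\rangle$. The claim follows from \eqref{eq:bdg} and Lemma~\ref{lem:Pi}. In the quadratic case, orthogonality yields
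\[
\|T_BX-T_BY\|^2=\|Z-\Pi Z\|^2+\|M\|^2\le\|Z-\Pi Z\|^2+2\|\Pi Z\|^2\le2\|Z\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:key}
Let $(Y,W)$ and $(Y',W')$ be solutions of the same equation, with the same initial value, in the same filtration as $B$. Then $\|T_BY-T_BY'\|\le C_2\delta\|Y-Y'\|$, where $C_2$ depends only on $p$.
\end{lemma}

\begin{proof}
We write $\sigma,K,U,\Gamma,A$ for the quantities evaluated along $Y$, and add a prime for those evaluated along $Y'$. Put $\alpha=\|Y-Y'\|$. Since $Y-\Pi Y=x_0+A-\Pi A$, Lemmas~\ref{lem:small} and~\ref{lem:Pi} give
\begin{equation}\label{eq:remainder}
\|(Y-\Pi Y)-(Y'-\Pi Y')\|\le C\|A-A'\|\le C\delta^2\alpha .
\end{equation}

To compare $U$ with $U'$, we measure the difference between the two noises by the martingale
\[
R=\int_0^\cdot\sigma'\D(W'-W)=(Y'-Y)+(A-A')+\int_0^\cdot(\sigma-\sigma')\D W .
\]
By Lemma~\ref{lem:small}, $\|R\|\le C\alpha$. Lemma~\ref{lem:K} gives $\Pi A=\int K\sigma\D W$ and $\Pi A'=\int K'\sigma'\D W'$. Therefore
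\[
\int_0^\cdot(U-U')\D W=\int_0^\cdot(\sigma-\sigma')\D W+\Pi(A-A')+\int_0^\cdot K'\D R .
\]
The first term on the right has norm at most $C\delta\alpha$, and the second at most $C\delta^2\alpha$. The third has quadratic variation at most $C\delta^4\langle R\rangle$, because $|K'|_{\mathrm{op}}\le C\delta^2$. By \eqref{eq:bdg}, its norm is also at most $C\delta^2\alpha$. Using \eqref{eq:AY} and \eqref{eq:bdg}, we conclude that
\[
\Big\|\int_0^\cdot(\Gamma-\Gamma')\D B\Big\|\le C\Big\|\int_0^\cdot(U-U')\D W\Big\|\le C\delta\alpha .
\]
Together with \eqref{eq:remainder}, this proves the lemma.
\end{proof}

\subsection{Near-optimality}

We decrease $\delta_0$ so that $C_2\delta_0\le1/2$, and we now choose
\[
\lambda=\delta_0^{-2}(L+L^{1/3}),\qquad\text{so that}\qquad\delta\le\delta_0\min(1,L^{1/3}).
\]
The following result contains Theorem~\ref{thm:main}. Note that $\sigma^\sharp$ depends on $L$ and on the cost, through the measure $m$.

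\begin{theorem}\label{thm:general}
In either of the cases \textup{(I)} and \textup{(S)}, equation \eqref{eq:sharp} has a unique strong solution $X^\mu$. For all $\mu,\nu\in\Pc^L_d$, the law of $(X^\mu,X^\nu)$ belongs to $\cplbc(\mu,\nu)$, and
\[
\|X^\mu-X^\nu\|_0\le C_1e^{C(L+L^{1/3})}\cdot
\begin{cases}\AW_p(\mu,\nu)&\text{in case \textup{(I)}},\\ \AW_{p,\infty}(\mu,\nu)&\text{in case \textup{(S)}}.\end{cases}
\]
The constants $C_1$ and $C$ depend only on $p$, and $C_1=\sqrt2$ in the quadratic case.
\end{theorem}

\begin{proof}
Put $\eps=C_2\delta\le1/2$. If $(Y,B)$ and $(Y',B)$ solve \eqref{eq:sharp} in the same filtration, then \eqref{eq:fixed} and Lemma~\ref{lem:key} give $\|Y-Y'\|\le\eps\|Y-Y'\|<\infty$. So pathwise uniqueness holds. Since a weak solution exists, the Yamada--Watanabe theorem \cite[Section V.17]{RW} provides an adapted map $S_\mu$ such that, for any Wiener process $B$ in any filtration, $X^\mu=S_\mu(B)$ is the unique solution of \eqref{eq:sharp}. The law of $(X^\mu,X^\nu)$ is bicausal by Proposition~\ref{prop:bicausal}.

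Let $\pi\in\cplbc(\mu,\nu)$. By Proposition~\ref{prop:bicausal}, $\pi=\Law(X,Y')$ for solutions $(X,W)$ and $(Y',W')$ in a common filtration. With $O$ belonging to the equation for $\mu$, define
\[
B=\int_0^\cdot O(s,X)^\top\D W_s,\qquad Y=S_\nu(B).
\]
Then $X=S_\mu(B)$, so $(X,Y)$ has the law of $(X^\mu,X^\nu)$. Both $Y$ and $Y'$ solve the equation for $\nu$. By \eqref{eq:fixed} and Lemmas~\ref{lem:lip} and~\ref{lem:key},
\begin{align*}
\|X-Y\|=\|T_BX-T_BY\|&\le\|T_BX-T_BY'\|+\|T_BY'-T_BY\|\\
&\le C_1\|X-Y'\|+\eps\big(\|X-Y'\|+\|X-Y\|\big).
\end{align*}
Rearranging and using \eqref{eq:equiv}, we find
\[
\|X-Y\|_0\le e^{\lambda/p}\,\frac{C_1+\eps}{1-\eps}\,\|X-Y'\|_0 .
\]
We may assume that $C_1\ge1$. The factor is then at most $C_1e^{\lambda/p+3\eps}\le C_1e^{C(L+L^{1/3})}$. It remains to take the infimum over $\pi$.
\end{proof}

The proof applies in particular to two equations with the same law. Thus $X^\mu$ depends only on $\mu$, and not on the coefficients chosen to describe it. If $\sigma$ is invertible, then $B=\int(\sigma^\sharp)^{-1}(\D X^\mu-b\D t)$. For two such equations, the forecast coupling is therefore induced by an adapted map with an adapted inverse.

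\begin{corollary}\label{cor:scalar}
The synchronous coupling itself satisfies the bounds of Theorem~\ref{thm:general} in each of the following cases:
\begin{itemize}
\item[(i)] $d=1$ and the diffusion coefficients are non-negative;
\item[(ii)] the drifts vanish and the diffusion coefficients are symmetric positive semidefinite.
\end{itemize}
\end{corollary}

\begin{proof}
In (i) we have $U=(1+K)\sigma\ge0$, and in (ii) we may take $K=0$. In both cases $\Gamma=U$, so $\sigma^\sharp=\sigma$.
\end{proof}

\section{On the geometry induced by the adapted Wasserstein distance}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. For the first bound we find in $\Pc^L_d$ the unit circle modulo sign. The value $\sqrt2$ for the distortion of Euclidean space modulo sign is known \cite{CIM}, and we include the short argument that we need. For the second bound we use SDEs to approximate a quotient of the Hamming cube by a linear code, and we adapt the Fourier method that Khot and Naor \cite{KN} developed for such quotients.

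Let $(V,E)$ be a $3$-regular graph with $n$ vertices, so that $|E|=3n/2$. Let $\kappa>0$ and $\varphi(x)=\max(-1,\min(1,x/\kappa))$. For $s\in\{\pm1\}^E$, let $\mu_s$ be the law of the solution, started at $0$, of
\begin{equation}\label{eq:gadget}
\begin{aligned}
\D X^i_t&=\one_{\{t\le1/2\}}\D W^i_t,&&i\in V,\\
\D Y^{ij}_t&=\tfrac L3\one_{\{t>1/2\}}\big(Y^{ij}_t+\kappa s_{ij}\varphi(X^i_t)\varphi(X^j_t)\big)\D t,\qquad&&ij\in E.
\end{aligned}
\end{equation}
When $(x,y)$ changes by $(\Delta x,\Delta y)$, the drift changes by at most $\frac L3(|\Delta y|+\sqrt6|\Delta x|)\le L|(\Delta x,\Delta y)|$. Hence $\mu_s\in\Pc^L_{5n/2}$. For $v\in\{\pm1\}^V$, put
\[
f_v(s,s')=\#\{ij\in E:s_{ij}\ne v_iv_js'_{ij}\},\qquad f=\min_vf_v,\qquad\Theta=4\kappa^2\int_0^{1/2}(e^{Lt/3}-1)^2\D t .
\]

\begin{lemma}\label{lem:gadget}
For all $s,s'$ and $v$,
\[
\Theta\big(f(s,s')-9\kappa n\big)\le\AW_2^2(\mu_s,\mu_{s'})\le\Theta f_v(s,s')+2\,\#\{i:v_i=-1\}.
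\]
\end{lemma}

\begin{proof}
With $\xi_i=\varphi(X^i_1)$, we have $Y^{ij}_t=\kappa s_{ij}\xi_i\xi_j(e^{L(t-1/2)^+/3}-1)$. The cost of a coupling is therefore
\[
\E\int_0^1|X_t-X'_t|^2\D t+\frac\Theta4\,\E\sum_{ij\in E}(s_{ij}\xi_i\xi_j-s'_{ij}\xi'_i\xi'_j)^2 .
\]
The bicausal choice $W'^i=v_iW^i$ gives the upper bound.

For the lower bound, take any coupling. Call $i$ bad if $|\xi_i|<1$ or $|\xi_i'|<1$. This has probability at most $4\kappa/\sqrt\pi\le3\kappa$, so the expected number of edges that meet a bad vertex is at most $9\kappa n$. Put $v_i=1$ for bad $i$, and $v_i=\xi_i\xi'_i$ otherwise. Every edge that is counted by $f_v(s,s')$ and meets no bad vertex contributes $4$ to the sum. Since $f_v\ge f$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d\ge2$, and suppose that $\Psi$ satisfies \eqref{eq:embedding}. Let $\nu_\theta$ be the law of $(\cos\theta,\sin\theta,0,\dots,0)\,W^1$. For any coupling of two scalar Wiener processes, the product of their values at time $t$ has expectation in $[-t,t]$. The endpoints are attained by the bicausal couplings $(W^1,\pm W^1)$. Hence
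\[
\AW_2^2(\nu_\theta,\nu_{\theta'})=1-|\cos(\theta-\theta')| .
\]
The map $\psi(\theta)=\Psi(\nu_\theta)$ is thus $\pi$-periodic and $(D/\sqrt2)$-Lipschitz, and $\|\psi(\theta+\pi/2)-\psi(\theta)\|_\Hc\ge1$. Write $\psi(\theta)=\sum_kc_ke^{2\mathrm ik\theta}$ in the complexification of $\Hc$. By Parseval's identity,
\[
1\le4\sum_{k\text{ odd}}\|c_k\|_\Hc^2\le\sum_k4k^2\|c_k\|_\Hc^2=\frac1\pi\int_0^\pi\|\psi'(\theta)\|_\Hc^2\D\theta\le\frac{D^2}2 .
\]
This proves the first bound.

For the second, let $\kappa=10^{-3}$, and choose a $3$-regular graph of girth $g\ge\Theta$; such graphs exist for every girth \cite{ES}. Suppose that $\Psi$ satisfies \eqref{eq:embedding} with $d=5n/2$, and expand
\[
\psi(s):=\Psi(\mu_s)=\sum_{S\subseteq E}c_S\prod_{e\in S}s_e .
\]
Let $\partial S$ be the set of vertices of odd degree in $S$. A non-empty $S$ with $\partial S=\emptyset$ contains a cycle. Hence $|S|/g+|\partial S|\ge1$ for every $S\neq\emptyset$.

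Let $s^e$ be obtained from $s$ by changing the sign at the edge $e$, and $s^i$ by changing the signs at the three edges that meet $i$. Lemma~\ref{lem:gadget} gives $\AW_2^2(\mu_s,\mu_{s^e})\le\Theta$ and $\AW_2^2(\mu_s,\mu_{s^i})\le2$. For independent uniformly distributed $s,s'$ we obtain
\begin{align*}
\E\|\psi(s)-\psi(s')\|_\Hc^2&=2\sum_{S\ne\emptyset}\|c_S\|_\Hc^2\le2\sum_S\Big(\frac{|S|}g+|\partial S|\Big)\|c_S\|_\Hc^2\\
&=\frac1{2g}\sum_{e\in E}\E\|\psi(s)-\psi(s^e)\|_\Hc^2+\frac12\sum_{i\in V}\E\|\psi(s)-\psi(s^i)\|_\Hc^2\le2D^2n .
\end{align*}

On the other hand, each $f_v(s,s')$ is binomial with parameters $|E|$ and $1/2$. The binary entropy of $1/50$ is less than $1/6$, so a union bound over $v$ gives
\[
\P\big(f(s,s')\le|E|/50\big)\le2^{n-5|E|/6}=2^{-n/4}\le\tfrac12 .
\]
Thus $\E f(s,s')\ge0.015\,n$, and Lemma~\ref{lem:gadget} yields $\E\,\AW_2^2(\mu_s,\mu_{s'})\ge0.006\,\Theta n$. It follows that $D^2\ge0.003\,\Theta$. Since $\Theta\sim6\kappa^2e^{L/3}/L$ as $L\to\infty$, we have $D\ge e^{L/7}$ for large $L$.
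\end{proof}

\begin{corollary}\label{cor:hard}
There are $L,c>0$ such that, given a $3$-regular graph and $s,s'$, it is NP-hard to approximate the distance $\AW_2(\mu_s,\mu_{s'})$ between the laws of \eqref{eq:gadget} within a factor $1+c$.
\end{corollary}

\begin{proof}
For $s\equiv1$ and $s'\equiv-1$, the number $|E|-f(s,s')$ is the size of a maximum cut, which is at least $3n/4$. By Lemma~\ref{lem:gadget}, $\Theta^{-1}\AW_2^2(\mu_s,\mu_{s'})$ differs from $f(s,s')\le3n/2$ by at most $(9\kappa+2/\Theta)n$. Choose $\kappa$ and $c$ small, and then $L$ large. An approximation of the distance then determines the size of a maximum cut up to any prescribed relative error. For a small enough error, this is NP-hard on $3$-regular graphs \cite{AK}.
\end{proof}

\section{The synchronous coupling: Sharp exponent and examples}\label{sec:sync}

\subsection{Multidimensional equations}

Here we use the norms of the quadratic case, and constants may depend on $d$, $L$ and $\Lambda$.

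\begin{proof}[Proof of Theorem~\ref{thm:sync}]
(i) Let $(b,\sigma)$ and $(\bar b,\bar\sigma)$ be the coefficients, and let $(X,W)$, $(Y',W')$ realise a bicausal coupling. Write
\[
Z=X-Y'=\int_0^\cdot\beta_s\D s+M,\qquad\beta_s=b(X_s)-\bar b(Y'_s),
\]
where $M$ is a martingale, and put $\alpha=\|Z\|_0$. Standard moment bounds give $\alpha\le C$ and $\E|\beta_s-\beta_t|^2\le C|s-t|$. For $h\in(0,1/2]$ and $t'=t+h(1-t)$,
\[
h(1-t)\beta_t=\E\Big[Z_{t'}-Z_t-\int_t^{t'}(\beta_s-\beta_t)\D s\;\Big|\;\G_t\Big].
\]
Hence $h\|(1-t)\beta\|_0\le3\alpha+Ch^{3/2}$. Optimising over $h$ gives $\|(1-t)\beta\|_0\le C\alpha^{1/3}$. By It\^o's formula,
\[
\|M\|_0^2=\alpha^2-2\,\E\int_0^1(1-t)Z_t\cdot\beta_t\D t\le C\alpha^{4/3}.
\]
Let $Y$ solve the second equation driven by $W$. Then
\[
Y-Y'=\int_0^\cdot\big(\bar b(Y)-\bar b(Y')\big)\D s+\int_0^\cdot\big(\bar\sigma(Y)-\bar\sigma(Y')\big)\D W+\int_0^\cdot\big(\bar\sigma(Y')-\sigma(X)\big)\D W+M .
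\]
Since $\sigma$ and $\bar\sigma$ are positive semidefinite, Lemma~\ref{lem:AY} bounds the norm of the third term by $\sqrt2\|M\|$. For large $\lambda$, Lemma~\ref{lem:small} bounds the first two together by $\frac12\|Y-Y'\|$. By \eqref{eq:equiv}, $\|Y-Y'\|_0\le C\|M\|_0$. Therefore $\SW_2(\mu,\nu)=\|X-Y\|_0\le C\alpha^{2/3}$, and we take the infimum over couplings.

(ii) Multiplying $\Sigma$ on the right by a fixed orthogonal matrix does not change $\SW_2$, so we may assume that $\Sigma(I)=I$. For small $r>0$, put $\phi(x)=Lr^3\sin(x/r)$. For $(i,j)\in\{(1,2),(2,1)\}$, let $\nu^{ij}$ be the law of $W+\phi(W^i)e_j$. This process generates the same filtration as $W$, so
\[
\AW_2(\mu,\nu^{ij})\le Lr^3 .
\]
It is a diffusion with drift $\frac12\phi''(y_i)e_j$ and diffusion matrix $a^{ij}(\phi'(y_i))$, where
\[
a^{ij}(\theta)=I+\theta(e_1e_2^\top+e_2e_1^\top)+\theta^2e_je_j^\top .
\]
For small $r$, the corresponding equation is uniformly elliptic and belongs to the stated class.

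Let $Y$ solve this equation driven by $W$. Then $Y^i$ is a scalar Wiener process, and $Y^i-W^i$ is a martingale whose integrand against $W^j$ is $\Sigma(a^{ij}(\phi'(Y^i)))_{ij}$. With $\theta_t=\phi'(W^1_t)$, it follows that
\[
\SW_2^2(\mu,\nu^{ij})\ge\int_0^1(1-t)\,\E\big[\Sigma(a^{ij}(\theta_t))_{ij}^2\big]\D t .
\]
We have $\Sigma(a^{ij}(\theta))=I+O(\theta)$ and $a^{12}(\theta)-a^{21}(\theta)=O(\theta^2)$. The relation $\Sigma(a)\Sigma(a)^\top=a$ therefore gives
\[
\Sigma(a^{12}(\theta))_{12}+\Sigma(a^{21}(\theta))_{21}=\theta+O(\theta^2).
\]
Finally, $|\theta_t|\le Lr^2$ and $\E\theta_t^2=L^2r^4\,\E\cos^2(W^1_t/r)\ge L^2r^4/2$. By the triangle inequality,
\[
\SW_2(\mu,\nu^{12})+\SW_2(\mu,\nu^{21})\ge\tfrac12Lr^2-O(r^4).
\]
For each small $r$, one of the two laws thus satisfies the required inequality.
\end{proof}

\subsection{Scalar equations with the uniform norm}

For the uniform norm, \cite[Section 5.3]{BKR} gives a two-period example with atomic marginals in which the Knothe--Rosenblatt rearrangement is not optimal. Corollary~\ref{cor:scalar} shows that, for scalar SDEs, the synchronous coupling loses at most a factor depending on $p$ and $L$. The following example shows that a loss does occur, and that it is unbounded as $L\to\infty$.

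\begin{example}
Let $p\ge1$, $r\in(0,1/2)$ and $\eps=r^{4p}$. Let $\chi$ be smooth and increasing, with $\chi(x+2r)=\chi(x)+1$, and constant on $[-r+\eps,r]$. Put $\phi(x)=x+r\chi(x)$. The processes $X=\phi(W)$ and $Y=\phi(\eps+W')$ solve a scalar time-homogeneous equation with smooth Lipschitz coefficients and $\sigma\ge1$.

Under the synchronous coupling, $Y-X\ge r$ at any time when $W=r$. Such a time exists with probability at least $1/2$, so $\E\sup_t|X_t-Y_t|^p\ge r^p/2$.

Now let $W'=-W$ until $W$ hits $\eps/2$, and let the two processes have equal increments afterwards. The gap $\Delta=\eps+W'-W$ equals $\eps-2W$ stopped at zero. When $0<\Delta_t<r$, the points $W_t$ and $\eps+W'_t$ equal $(\eps\mp\Delta_t)/2$ and lie in $[-r+\eps,r]$, so $Y_t-X_t=\Delta_t$. When $\Delta_t\ge r$, we have $0\le Y_t-X_t\le\Delta_t+r(\Delta_t/(2r)+1)\le3\Delta_t$. The probability $\P(\Delta_1^*\ge x)$ is bounded both by $\eps/x$ and by $\P(1+2W_1^*\ge x)$, and hence by their geometric mean. Integrating, we find
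\[
\E\sup_{t\le1}|X_t-Y_t|^p\le C_p\sqrt\eps=C_pr^{2p}.
\]
The ratio of the synchronous cost to this cost tends to infinity as $r\to0$. The same is true if $Y$ is replaced by $Y-\eps$, which has the same initial value as $X$.
\end{example}

\end{document}
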